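\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Transcendence of limiting probabilities]{Convergence and transcendence of the power series for limiting probabilities in finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Britnell and Fulman showed that a large class of limiting probabilities in finite classical groups are power series in $q^{-1}$ with integer coefficients. It is proved here that each of these series is a quotient of products of cyclotomic polynomials, or has the unit circle as a natural boundary, or satisfies no algebraic differential equation. An exact criterion is given for the last alternative, together with the radius of convergence. In particular, none of the limiting proportions of separable, cyclic or semisimple elements in the unitary, symplectic or orthogonal groups is a rational function of $q$. The coefficients of these proportions are determined asymptotically.
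\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Three properties of a matrix over $\mathbb{F}_q$ have received particular attention in the enumerative theory of the classical groups. The matrix is \emph{separable} when its characteristic polynomial is squarefree, \emph{semisimple} when its minimal polynomial is squarefree, and \emph{cyclic} when the two polynomials coincide. For a family $\G$ of classical groups, write $s_{\G(\infty,q)}$, $ss_{\G(\infty,q)}$ and $c_{\G(\infty,q)}$ for the limits, as the dimension grows, of the proportions of elements with these properties.

For the general linear groups, Fulman \cite{F} and Wall \cite{W} found that
\[
s_{\GL(\infty,q)}=1-q^{-1},\qquad c_{\GL(\infty,q)}=\frac{1-q^{-5}}{1+q^{-3}},
\]
and $ss_{\GL(\infty,q)}$ is evaluated in \cite{F} as a product of Rogers--Ramanujan type. The remaining classical groups were treated by Fulman, Neumann and Praeger \cite{FNP}. Their answers are infinite products in which the exponents, as well as the factors, depend on $q$, and they lead to expansions such as
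\[
s_{\U(\infty,q)}=1-q^{-1}-2q^{-3}+4q^{-4}-6q^{-5}+14q^{-6}-28q^{-7}+52q^{-8}-\cdots .
\]

The work closest to ours is that of Britnell and Fulman \cite{BF}. They attach a limiting probability $\Lambda_{\G(\infty,q)}$ to every set $\Lambda$ of partitions, the three properties above being special cases. Their main theorem \cite[Theorem 13]{BF} says that this probability is a power series in $q^{-1}$ with integer coefficients when $\G$ is $\GL$, $\U$ or $\Symp$. They also prove that the series for $\GL$ and $\U$ agree modulo $2$, and they record as unknown which of $s_{\U(\infty,q)}$, $c_{\U(\infty,q)}$, $ss_{\U(\infty,q)}$ are rational functions of $q$. We know of no later answer to this question.

The present paper strengthens the theorem of Britnell and Fulman, for all $\Lambda$ and for the same groups, by determining where the series converges and what kind of function it represents (Theorem \ref{main}). Everything depends on two explicit functions $A$ and $B$ on the unit disc, of which only $A$ matters for $\GL$. If they have no zeros, then the series is a finite product of factors $(1-q^{-i})^{\pm1}$, or else it has the unit circle as a natural boundary. If there is a zero, then the zeros of least modulus determine the radius of convergence. In that case the series satisfies no algebraic differential equation, even if arbitrary meromorphic functions on the disc are allowed as coefficients.

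All of the separable, cyclic and semisimple limits in the unitary, symplectic and orthogonal groups turn out to be of the last kind. So none is rational, algebraic or holonomic. We prove more in Theorem \ref{standard}: the six series
\[
s_{\U(\infty,q)},\quad c_{\U(\infty,q)},\quad ss_{\U(\infty,q)},\quad
s_{\Symp(\infty,q)},\quad c_{\Symp(\infty,q)},\quad ss_{\Symp(\infty,q)}
\]
and all their derivatives are algebraically independent. We also find the asymptotic behaviour of the coefficients (Theorem \ref{growth}). In the three unitary series the coefficients of $q^{-n}$ are asymptotic to positive multiples of
\[
(-2)^n,\qquad (-1.618\ldots)^n\,n^{-0.381\ldots},\qquad (-1.735\ldots)^n\,n^{-0.264\ldots}
\]
respectively. Thus the expansion of $s_{\U(\infty,q)}$ displayed above diverges at $q=2$, whereas every series in \cite{BF} converges to its probability for $q\ge3$.

Our results resemble the theorems of Estermann \cite{E} and Dahlquist \cite{D} on Euler products $\prod_p h(p^{-s})$, in which cyclotomic $h$ are exceptional. The mechanism is different, since our variable is the size of the field. The number of factors of each degree is a polynomial in that variable, and so a zero of a factor becomes a branch point with a non-constant exponent. All our statements concern functions of $q$; nothing is claimed about the irrationality of individual values.

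Section \ref{general} proves the general theorem. Section \ref{three} applies it to separable, cyclic and semisimple elements and studies the growth of the coefficients. Section \ref{other} settles three infinite families of sets $\Lambda$, and shows that transcendence is typical but not universal. Results of \cite{BF} are numbered as in the arXiv version.

\section{Convergence and transcendence of limiting series}\label{general}

We first recall the product formula for the limiting probabilities, and then continue it analytically in the variable $x=q^{-1}$ (Lemma \ref{continuation}). Lemma \ref{monodromy} and Proposition \ref{independence} convert the resulting monodromy into transcendence.

Let $\D$ be the open unit disc and $\MM$ the field of meromorphic functions on $\D$. Functions holomorphic near a point of $\D$ are \emph{differentially independent} if they and their derivatives of all orders are algebraically independent over $\MM$. A single function with this property is \emph{differentially transcendental}. Since $\MM$ contains $\mathbb{C}(x)$, this is stronger than the usual meaning of the term. We write $(a;x)_n=\prod_{j=0}^{n-1}(1-ax^j)$ and $(x)_n=(x;x)_n$.

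\begin{definition}[\cite{BF}]
Let $\Lambda$ be a set of non-empty partitions, and let $\G\in\{\GL,\U,\Symp\}$. An element of $\G(n,q)$ is of $\Lambda$-type if, for every irreducible factor of its characteristic polynomial, the exponents of the corresponding elementary divisors form a partition in $\Lambda$. For $\G=\Symp$ it is also required that neither $1$ nor $-1$ be an eigenvalue. The proportion of such elements tends to a limit $\Lambda_{\G(\infty,q)}$ as $n\to\infty$ (through even values for $\Symp$).
\end{definition}

The limit is $0$ unless $(1)\in\Lambda$ \cite{BF}, and \emph{we assume that $(1)\in\Lambda$ from now on}. For symplectic and orthogonal groups the parity of $q$ is regarded as fixed, and $e$ is $1$ for even $q$ and $2$ for odd $q$.

For a partition $\lambda$ with conjugate $\lambda'$ and with $m_i$ parts equal to $i$, put
\[
w_\lambda(x)=\frac{x^{\sum_i(\lambda_i')^2}}{\prod_i (x)_{m_i}} .
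\]
At $x=q^{-1}$, the numbers $w_\lambda(x)$ and $(-1)^{|\lambda|}w_\lambda(-x)$ are the reciprocals of the centralizer orders of a unipotent element of type $\lambda$ in $\GL$ and in $\U$. By \cite[Lemma 12]{BF} and Euler's identity,
\begin{equation}\label{euler}
\sum_{|\lambda|=n}w_\lambda(x)=\frac{x^n}{(x)_n},\qquad
\sum_{n\ge0}\frac{(\pm x)^n}{(x)_n}=\frac1{(\pm x;x)_\infty}.
\end{equation}

\begin{definition}
Put
\[
A(x)=1+\sum_{\lambda\in\Lambda}w_\lambda(x),\qquad
H(x)=1+\sum_{\lambda\in\Lambda}(-1)^{|\lambda|}w_\lambda(x),\qquad B(x)=H(-x),
\]
and let $f=(1-x)A$ and $g=(1-x)B$. Let $\rho_A$ be the least modulus of a zero of $A$ in $\D$, with $\rho_A=1$ if there is none, and define $\rho_B$ likewise. Set
\[
R=\begin{cases}\rho_A&\text{if }\G=\GL,\\
\min(\sqrt{\rho_A},\rho_B)&\text{if }\G=\U,\\
\min(\rho_A,\rho_B)&\text{if }\G=\Symp.\end{cases}
\]
A \emph{relevant zero} is a zero in $\D$ of $A$ if $\G=\GL$, and of $AB$ otherwise. Thus $R<1$ exactly when there is a relevant zero.
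\end{definition}

\begin{lemma}\label{local}
The functions $A$ and $B$ are holomorphic on $\D$ and positive on $[0,1)$. Their Taylor coefficients are integers and agree modulo $2$, and $f$ and $g$ are both $1+O(x^2)$. Moreover $\rho_A>\frac12$ and $\rho_B>\frac13$.
\end{lemma}

\begin{proof}
For non-empty $\lambda$, both $w_\lambda$ and $(1-x)w_\lambda$ have non-negative integer coefficients, so (\ref{euler}) gives locally uniform convergence on $\D$. Every term of $A$ and of $B$ is positive on $(0,1)$, because $\sum(\lambda_i')^2\equiv|\lambda|\pmod 2$. The statements about coefficients follow from the definitions and from $w_{(1)}=x/(1-x)$.

For $|x|\le r$, both $|(1-x)A(x)-1|$ and $|(1-x)H(x)-(1-2x)|$ are at most
\[
\sum_{|\lambda|\ge2}(1-r)w_\lambda(r)=\prod_{i\ge2}(1-r^i)^{-1}-1 .
\]
As $\prod_{i\ge2}(1-r^i)>1-r^2/(1-r)$, this bound is less than $1$ for $r=\frac12$ and less than $\frac15$ for $r=\frac13$. Hence $A\ne0$ for $|x|\le\frac12$, and $H\ne0$ for $|x|\le\frac13$.
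\end{proof}

The following polynomials in $q$ count irreducible polynomials of various kinds \cite{FNP}. With $\mu$ the M\"obius function, let
\begin{gather*}
N(d,q)=\frac1d\sum_{a\mid d}\mu(a)(q^{d/a}-1),\qquad
\widetilde N(d,q)=\frac1d\sum_{a\mid d}\mu(a)(q^{d/a}+1)\quad(d\text{ odd}),\\
N^*(2d,q)=\frac1{2d}\sum_{a\mid d,\ a\text{ odd}}\mu(a)(q^{d/a}+1-e).
\end{gather*}
Put also $\widetilde N(d,q)=0$ for even $d$, $N^*(1,q)=e$, and $N^*(d,q)=0$ for odd $d>1$. To treat the groups together we define $\varphi(x)$, $P_d(q)$ and $Q_d(q)$ as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
\G&\varphi&P_d&Q_d\\ \hline
\GL&1-x&N(d,q)&0\\
\U,\ d\text{ odd}&1+x&0&\widetilde N(d,q)\\
\U,\ d\text{ even}&1+x&\frac12\bigl(N(\frac d2,q^2)-\widetilde N(\frac d2,q)\bigr)&0\\
\Symp&(1-x)^e&\frac12\bigl(N(d,q)-N^*(d,q)\bigr)&N^*(2d,q)
\end{array}
\]
Each non-zero $P_d$ or $Q_d$ has degree exactly $d$ and positive leading coefficient, and its modulus is at most $2|q|^d$ for complex $q$ with $|q|\ge1$. The formula obtained from the cycle indices in the proof of \cite[Theorem 13]{BF} now reads
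\begin{equation}\label{limit}
\Lambda_{\G(\infty,q)}=\varphi(q^{-1})\prod_{d\ge1}f(q^{-d})^{P_d(q)}\,g(q^{-d})^{Q_d(q)} .
\end{equation}
Accordingly, for $x$ near $0$ we define
\begin{equation}\label{Y}
Y(x)=\sum_{d\ge1}\Bigl(P_d(x^{-1})\log f(x^d)+Q_d(x^{-1})\log g(x^d)\Bigr),
\end{equation}
where the logarithms vanish at $0$, and we put $L=L_{\G}=\varphi\exp Y$. For $0<|\xi|<1$ let
\begin{equation}\label{E}
E_\xi(q)=\sum_{d\ge1}\Bigl(\ord_{\xi^d}(A)\,P_d(q)+\ord_{\xi^d}(B)\,Q_d(q)\Bigr),
\end{equation}
where $\ord$ is the order of vanishing. This is a finite sum. Its leading terms cannot cancel, so if $E_\xi\ne0$ then its degree is the largest $d$ giving a non-zero summand. In particular $E_\xi$ is never a non-zero constant. Let $\Sigma=\{\xi:E_\xi\neq0\}$. The table shows that $\Sigma$ is empty if $R=1$, and that otherwise $R$ is the least modulus of a point of $\Sigma$.

\begin{lemma}\label{continuation}
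\begin{enumerate}
\item The set $\Sigma$ has no limit point in $\D$. The function $Y$ is holomorphic for $|x|<R$, and it continues analytically along every path in $\D\setminus(\Sigma\cup\{0\})$.
\item Continuation round a closed path with winding number $n_\xi$ about each $\xi\in\Sigma$ adds $2\pi\ii\sum_\xi n_\xi E_\xi(x^{-1})$ to $Y$.
\item The function $L$ continues along $(0,1)$, and its value there at $x=q^{-1}$ is $\Lambda_{\G(\infty,q)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{local} there is a constant $C$ such that $|\log f(z)|$ and $|\log g(z)|$ are at most $C|z|^2$ for $|z|\le\frac13$. Fix $t<1$. Once $t^d\le\frac13$, the $d$th term of (\ref{Y}) is holomorphic on $|x|\le t$ and bounded there by $4Ct^d$. So on this disc only finitely many terms can be singular, each at finitely many points, and these points make up the part of $\Sigma$ in the disc. This proves (1).

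The order of $x\mapsto f(x^d)$ at $\xi\neq0$ is $\ord_{\xi^d}(A)$, and similarly for $g$. Hence (2) follows from the argument principle. Finally, $f$ and $g$ are positive on $[0,1)$, so the logarithms remain real along this interval, and (3) follows from (\ref{limit}).
\end{proof}

\begin{lemma}\label{kronecker}
Let $F\in1+x\mathbb{Z}[[x]]$ be a rational function with no zero or pole in $\D$. Then $F$ is a finite product of factors $(1-x^i)^{\pm1}$. In particular $F(x^{-1})=\pm x^mF(x)$ for some integer $m$.
\end{lemma}

\begin{proof}
By Fatou's lemma on rational series, $F$ is a quotient of coprime polynomials in $1+x\mathbb{Z}[x]$. The reciprocals of their roots are non-zero algebraic integers all of whose conjugates have modulus at most $1$. By Kronecker's theorem they are roots of unity.
\end{proof}

The integrality statement in the next lemma, and the factorization used to prove it, are due to Britnell and Fulman. We repeat the argument because its explicit form is needed.

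\begin{lemma}\label{product}
The series $L$ lies in $1+x\mathbb{Z}[[x]]$. If $R=1$ and $A$, $B$ are rational, then $L$ is rational.
\end{lemma}

\begin{proof}
By Lemma \ref{local}, $f\in1+x^2\mathbb{Z}[[x]]$ and $g/f\in1+2x^2\mathbb{Z}[[x]]$. Matching one coefficient at a time gives unique integers $z_i$, $y_i$ with
\[
f=\prod_{i\ge2}(1-x^i)^{z_i},\qquad \frac gf=\prod_{i\ge2}\Bigl(\frac{1-x^i}{1+x^i}\Bigr)^{y_i}.
\]
The identities of \cite{FNP} collected in \cite[Lemma 4]{BF} state that
\[
\prod_d(1-t^d)^{P_d(q)+Q_d(q)}=\frac{1-qt}{\varphi(t)},\qquad
\prod_d\Bigl(\frac{1-t^d}{1+t^d}\Bigr)^{Q_d(q)}=\psi(t,q),
\]
where for $\G=\GL,\U,\Symp$ respectively
\[
\psi(t,q)=1,\qquad\frac{(1-t)(1-qt)}{(1+t)(1+qt)},\qquad\frac{1-qt}{(1-t)^{e-1}} .
\]
They hold for infinitely many $q$, and so are identities in $\mathbb{Q}[q][[t]]$. If we put $t=x^i$ and $q=x^{-1}$ with $i\ge2$, the $d$th factors become $1+O(x^{d(i-1)})$. The double product over $d$ and $i$ may therefore be rearranged as a formal power series, giving
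\begin{equation}\label{Lproduct}
L=\varphi(x)\prod_{i\ge2}\Bigl(\frac{1-x^{i-1}}{\varphi(x^i)}\Bigr)^{z_i}\psi(x^i,x^{-1})^{y_i}.
\end{equation}
This proves the first statement.

Under the hypotheses of the second, Lemma \ref{kronecker} shows that almost all $z_i$ vanish, which suffices for $\GL$. For the other groups it also shows that $g/f=\prod(1-x^i)^{c_i}$ with almost all $c_i$ zero. Now $c_{2i}=2y_{2i}-y_i$. So for large $i$ we have $y_i=2y_{2i}=4y_{4i}=\cdots$, which forces the integer $y_i$ to be $0$. Hence (\ref{Lproduct}) is a finite product.
\end{proof}

In the next two results we consider pairs $(\Lambda_j,\G_j)$ for $1\le j\le h$, and write $L_j$, $Y_j$, $\varphi_j$, $E_{j,\xi}$ for the associated objects. Let $\partial=d/dq=-x^2\,d/dx$. Using $\partial$ in place of $d/dx$ does not affect differential independence. The following lemma is in the spirit of the classical theorem of Ostrowski on algebraic relations between integrals.

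\begin{lemma}\label{monodromy}
Suppose that the only operators $D_1,\dots,D_h\in\mathbb{C}[q][\partial]$ which satisfy $\sum_jD_jE_{j,\xi}=0$ for all $\xi$ are $D_1=\dots=D_h=0$. Then $L_1,\dots,L_h$ are differentially independent.
\end{lemma}

\begin{proof}
We work with germs at a small positive number $x_*$. Fix $m$, put $t=h(m+1)$, and consider the vectors
\[
\mathbf y=(\partial^nY_j),\qquad \mathbf v_\xi=(\partial^nE_{j,\xi})\qquad(1\le j\le h,\ 0\le n\le m)
\]
of length $t$. By hypothesis no non-zero linear form over $\mathbb{C}(q)$ kills every $\mathbf v_\xi$. So some $\mathbf v_{\xi_1},\dots,\mathbf v_{\xi_t}$ form a basis of $\mathbb{C}(q)^t$.

Suppose that $\Pi(\mathbf y)=0$, where $\Pi$ is a non-zero polynomial over $\MM$. The coefficients of $\Pi$ are single-valued. Continuing the relation round closed paths, and using Lemma \ref{continuation}, we obtain
\[
\Pi\bigl(\mathbf y+2\pi\ii(n_1\mathbf v_{\xi_1}+\dots+n_t\mathbf v_{\xi_t})\bigr)=0\qquad\text{for all }n_1,\dots,n_t\in\mathbb{Z}.
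\]
Evaluate at a point near $x_*$ where the coefficients of $\Pi$ are finite and not all zero, and where the $\mathbf v_{\xi_l}$ remain independent. After an affine change of coordinates we have a non-zero complex polynomial vanishing on $\mathbb{Z}^t$, which is impossible. As $m$ is arbitrary, the $Y_j$ are differentially independent.

The differential field generated over $\MM$ by $L_1,\dots,L_h$ thus contains the $h$ differentially independent elements $\partial Y_j=\partial L_j/L_j-\partial\varphi_j/\varphi_j$. It therefore has differential transcendence degree $h$, and its $h$ generators are differentially independent \cite[Chapter II]{K}.
\end{proof}

\begin{prop}\label{independence}
Suppose that each pair $(\Lambda_j,\G_j)$ has a relevant zero, and let $\rho_j$ be the least modulus of such a zero. Suppose also that whenever $\rho_j=\rho_l$ with $j\ne l$, we have $\Lambda_j=\Lambda_l$, $\{\G_j,\G_l\}=\{\U,\Symp\}$, and $\rho_B<\rho_A$ for this set of partitions. Then $L_1,\dots,L_h$ are differentially independent.
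\end{prop}

\begin{proof}
If $D\in\mathbb{C}[q][\partial]$ is non-zero, then there are an integer $c$ and a non-zero polynomial $\chi$ such that $Dq^n=\chi(n)q^{n+c}+(\text{lower powers of }q)$. Hence $\deg DE\le\deg E+c$ for all polynomials $E$, with equality when $\deg E$ is large.

Suppose that $\sum_jD_jE_{j,\xi}=0$ for all $\xi$, and that $J=\{j:D_j\ne0\}$ is not empty. Choose $j\in J$ with $\rho=\rho_j$ minimal. If there are two choices, take the one with $\G_j=\Symp$. Let $\zeta$ be a relevant zero of modulus $\rho$ for the $j$th pair. For this pair there are arbitrarily large $d$ with
\[
\ord_\zeta(A)P_d+\ord_\zeta(B)Q_d\ne0 .
\]
If $\G_j=\Symp$ then every $d$ has this property, and we take $d$ even. Let $\xi$ be a $d$th root of $\zeta$. Since $|\xi^{d'}|<\rho$ for $d'>d$, we have $\deg E_{j,\xi}=d$.

Zeros are isolated, so there is $\theta<1$, independent of $d$, such that no relevant zero of a pair in $J$ has modulus strictly between $\rho$ and $\rho^\theta$. Let $l\in J\setminus\{j\}$, and suppose that $d'$ gives a non-zero summand in (\ref{E}) for $E_{l,\xi}$. Then $\xi^{d'}$ is a relevant zero of the $l$th pair, of modulus $\rho^{d'/d}\ge\rho$. So either $d'\le\theta d$ or $d'=d$. In the second case $\rho_l=\rho_j$, so that $\G_l=\U$, $d$ is even and $A(\zeta)\ne0$. But then the summand is zero. Hence $\deg E_{l,\xi}\le\theta d$.

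For large $d$ the polynomial $D_jE_{j,\xi}$ is therefore non-zero and of higher degree than every other $D_lE_{l,\xi}$. This is a contradiction, and Lemma \ref{monodromy} applies.
\end{proof}

The principal result of the paper follows from what has been proved.

\begin{theorem}\label{main}
Let $\Lambda$ be any set of non-empty partitions containing $(1)$, and let $\G\in\{\GL,\U,\Symp\}$. Write $L=\sum_{n\ge0}a_nx^n$.
\begin{enumerate}
\item The $a_n$ are integers, and $\sum a_nq^{-n}$ converges to $\Lambda_{\G(\infty,q)}$ whenever $q>R^{-1}$. This includes every $q\ge3$, and also $q=2$ if $\G=\GL$.
\item If $R=1$, then either $L$ is a finite product of factors $(1-x^i)^{\pm1}$, or $L$ is holomorphic on $\D$ with the unit circle as natural boundary. The first alternative holds whenever $A$ and $B$ are rational, in particular whenever $\Lambda$ is finite.
\item If $R<1$, then $\limsup|a_n|^{1/n}=R^{-1}$ and $L$ is differentially transcendental.
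\end{enumerate}
Thus $L$ satisfies an algebraic differential equation over $\MM$ if and only if there is no relevant zero.
\end{theorem}

\begin{proof}
Part (1) combines Lemmas \ref{local}, \ref{continuation} and \ref{product}.

If $R=1$, then $L=\varphi\exp Y$ is holomorphic and without zeros on $\D$. The P\'olya--Carlson theorem \cite{C} says that a power series with integer coefficients which converges on $\D$ is rational or has the unit circle as natural boundary. Part (2) now follows from Lemmas \ref{kronecker} and \ref{product}.

Let $R<1$, and choose $\xi\in\Sigma$ with $|\xi|=R$. Follow the radius towards $\xi$, make a small circuit of $\xi$, and return. By Lemma \ref{continuation} this multiplies $L$ by $\exp(2\pi\ii E_\xi(x^{-1}))$. That factor is not identically $1$, because $E_\xi$ is not constant. So $L$ is not holomorphic on any disc about $0$ of radius greater than $R$, and its radius of convergence is exactly $R$. Differential transcendence is the case $h=1$ of Proposition \ref{independence}.
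\end{proof}

\noindent{\bf Remark:} When $R<1$, no non-zero polynomial relation between $q$ and $\Lambda_{\G(\infty,q)}$ can hold for infinitely many prime powers $q$. Indeed the points $q^{-1}$ accumulate at $0$, where $L$ is holomorphic, so such a relation would make $L$ algebraic.

\medskip
\noindent{\bf Remark:} In each of $\Or^+(2n,q)$ and $\Or^-(2n,q)$, the proportion of elements of $\Lambda$-type (defined as for $\Symp$) tends to $\frac12\Lambda_{\Symp(\infty,q)}$; see the remark after \cite[Theorem 13]{BF}. So Theorem \ref{main} describes twice these limits as well.

\section{Separable, cyclic and semisimple probabilities}\label{three}

The three classical properties correspond to $\Lambda=\{(1)\}$, to the partitions with one part, and to the partitions with all parts equal to $1$. In this section $\Or$ denotes the orthogonal groups of odd dimension, with $q$ odd, and $\Or^\pm$ those of even dimension.

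\subsection{Transcendence and independence}

The functions $A$ and $H$ are as follows; the infinite product comes from the first Rogers--Ramanujan identity.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{l|c|c}
&A&H\\ \hline
\text{separable}&\dfrac1{1-x}&\dfrac{1-2x}{1-x}\\
\text{cyclic}&\dfrac{1-x+x^2}{(1-x)^2}&\dfrac{1-x-x^2}{1-x^2}\\
\text{semisimple}&\displaystyle\prod_{i\equiv\pm1\ (\mathrm{mod}\ 5)}\frac1{1-x^i}&\displaystyle\sum_{n\ge0}\frac{(-1)^nx^{n^2}}{(x)_n}
\end{array}
\]
The last series also governs the enumeration of fountains of coins by Odlyzko and Wilf \cite{OW}, who computed its least zero $0.576148\ldots$. We include a proof of the facts that we use.

\begin{lemma}\label{zeros}
In all three cases $A$ has no zero in $\D$, and $H$ has a unique zero $\rho$ of least modulus, which is simple. In the separable case $\rho=\frac12$, in the cyclic case $\rho=\frac12(\sqrt5-1)$, and in the semisimple case $\frac12<\rho<0.58$.
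\end{lemma}

\begin{proof}
Only the semisimple $H$ needs an argument. Put
\[
H_j=\sum_{n\ge0}\frac{(-1)^nx^{n^2+jn}}{(x)_n},\qquad V_j=\frac{H_{j+1}}{H_j},
\]
so that $H=H_0$. Termwise subtraction gives $H_j=H_{j+1}-x^{j+1}H_{j+2}$, and so $V_j=1/(1-x^{j+1}V_{j+1})$. Iterating this shows that each $V_j$ has non-negative coefficients, and that it dominates coefficientwise the truncations of its continued fraction.

For $|x|\le r=0.58$ we have
\[
|(1-x)H_1(x)|\ge1-r-r^2-\sum_{n\ge2}\frac{r^{n^2+n}}{(r^2;r)_{n-1}}>0.083-0.061>0,
\]
since the first term of the sum is less than $0.0574$ and successive ratios are less than $0.05$. On this disc, therefore, $V_1$ is holomorphic and the zeros of $H=H_1(1-xV_1)$ are the solutions of $xV_1(x)=1$. We have $H(\frac12)>0$, because the first two terms cancel and the rest alternate and decrease in size. Hence $xV_1<1$ at $x=\frac12$. On the other hand
\[
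rV_1(r)\ge \frac{r}{1-r^2/\bigl(1-r^3/(1-r^4)\bigr)}>1.01 .
\]
So there is a solution $\rho\in(\frac12,r)$. Since $xV_1=x+\cdots$ has non-negative coefficients, this solution is simple and is the only one with $|x|\le\rho$.
\end{proof}

In the symplectic and orthogonal groups the eigenvalues $\pm1$ must now be restored. The formulas in the next lemma are those of \cite{FNP} in our notation. Put
\[
F_\pm(x)=\sum_{m\ge0}\frac{x^{2m^2\pm m}}{(x^2;x^2)_m}.
\]

\begin{lemma}\label{kappa}
Each symplectic or orthogonal limit is the value at $x=q^{-1}$ of $\kappa L_{\Symp}$, with $\kappa$ given by the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
&s&c&ss\\ \hline
\Symp&1&(1-x)^{-e}&F_+^{\,e}\\
\Or&1&(1-x)^{-1}&F_+F_-\\
\Or^\pm,\ q\text{ odd}&1&\frac12\bigl(1+(1-x)^{-2}\bigr)&\frac12(F_+^2+F_-^2)\\
\Or^\pm,\ q\text{ even}&\frac12&\frac12\bigl(1+(1-x)^{-1}\bigr)&\frac12F_-
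\end{array}
\]
In every case $\kappa$ is holomorphic on $\D$ and $\kappa(-\rho)>0$.
\end{lemma}

\begin{proof}
We recall how the table arises. An isometry splits the space orthogonally into its generalized eigenspaces for $\pm1$ and a complement of even dimension. The complement contributes $L_{\Symp}$ to the limit in the symplectic case, and $\frac12L_{\Symp}$ in the orthogonal case. Each of the $e$ eigenspaces contributes a sum, over the isometry types of non-degenerate spaces, of the proportion of isometries which are unipotent and have the property in question. For $s$, $c$, $ss$ in turn, these sums are \cite{FNP}:
\begin{itemize}
\item $1$, $(1-x)^{-1}$, $F_+$ over symplectic spaces, and also over orthogonal spaces of odd dimension ($q$ odd);
\item $1$, $1$, $F_-$ over orthogonal spaces of even dimension, $q$ odd;
\item $1$, $1+(1-x)^{-1}$, $F_-$ over orthogonal spaces of even dimension, $q$ even.
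\end{itemize}
Combining them according to the parity of the dimension gives the table.

Positivity at $-\rho$ is clear except for $F_\pm$. The series $F_\pm(-\rho)$ alternate, and in the semisimple case the ratios of consecutive terms have modulus at most $\rho/(1-\rho^2)<1$. So both sums are positive.
\end{proof}

From now on each limit is identified with its power series $L_{\U}$ or $\kappa L_{\Symp}$. The next theorem answers the rationality question of \cite{BF}.

\begin{theorem}\label{standard}
For $\G\in\{\U,\Symp,\Or,\Or^+,\Or^-\}$, each of $s_{\G(\infty,q)}$, $c_{\G(\infty,q)}$ and $ss_{\G(\infty,q)}$ is differentially transcendental. Moreover, if $\G\ne\U$, then the six series
\[
s_{\U(\infty,q)},\quad c_{\U(\infty,q)},\quad ss_{\U(\infty,q)},\quad
s_{\G(\infty,q)},\quad c_{\G(\infty,q)},\quad ss_{\G(\infty,q)}
\]
are differentially independent.
\end{theorem}

\begin{proof}
By Lemma \ref{zeros}, the three values of $\rho_B$ are distinct and less than $\rho_A=1$. So Proposition \ref{independence} applies to the three series $L_{\U}$ together with the three series $L_{\Symp}$. Multiplication by non-zero elements $\kappa$ of $\MM$ preserves differential independence.
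\end{proof}

The three general linear limits belong to $\MM$. So although each is congruent modulo $2$ to its unitary counterpart, no algebraic differential equation expresses the unitary limits in terms of them.

\subsection{Rate of growth of coefficients}

Let $\beta=\rho^{-1}$, so that $\beta$ is $2$, $\frac12(1+\sqrt5)$ or $1.7356\ldots$ in the separable, cyclic or semisimple case.

\begin{theorem}\label{growth}
Let $a_n$ be the coefficient of $q^{-n}$ in $s_{\G(\infty,q)}$, $c_{\G(\infty,q)}$ or $ss_{\G(\infty,q)}$. There is a constant $C>0$, depending on the series, such that
\[
a_n\sim\begin{cases}C\,(-\beta)^n\,n^{\beta-2}&\text{if }\G=\U,\\
C\,(-\beta)^n\,n^{(\beta+e-3)/2}&\text{if }\G\in\{\Symp,\Or,\Or^+,\Or^-\}.\end{cases}
\]
In particular the signs of the coefficients eventually alternate. At $q=2$ the cyclic and semisimple series converge to the corresponding probabilities, and the separable series diverge.
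\end{theorem}

\begin{proof}
Put $\kappa=1$ for $\G=\U$. By Lemma \ref{zeros}, the only point of $\Sigma$ in $|x|\le\rho$ is $-\rho$, and it comes from a simple zero of $g$ in the term $d=1$ of (\ref{Y}). Hence
\[
\kappa L=(1+\beta x)^{Q_1(1/x)}\,W(x),\qquad
W=\kappa\varphi\exp\bigl(Y-Q_1(x^{-1})\log(1+\beta x)\bigr),
\]
where the argument of the exponential is holomorphic on a disc of radius greater than $\rho$. (There is no pole at $0$, as $Q_1$ is linear.) That argument has real coefficients, so $W(-\rho)>0$ by Lemma \ref{kappa}.

Let $\alpha=-Q_1(-\beta)$. This is $\beta-1$ for $\G=\U$ and $\frac12(\beta+e-1)$ otherwise, so $\alpha>0$. The function $\kappa L$ is holomorphic on the larger disc slit along the negative axis from $-\rho$. As $x\to-\rho$ in this slit disc, $(Q_1(x^{-1})+\alpha)\log(1+\beta x)\to0$, and therefore
\[
\kappa L\sim W(-\rho)(1+\beta x)^{-\alpha}.
\]
The transfer theorem of Flajolet and Odlyzko \cite{FO} states that such an equivalence on a slit disc passes to the Taylor coefficients. It gives
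\[
a_n\sim \frac{W(-\rho)}{\Gamma(\alpha)}(-\beta)^nn^{\alpha-1}.
\]
In the cyclic and semisimple cases $\beta<2$, and Lemma \ref{continuation} identifies the sum at $q=2$. In the separable case with $q=2$ we have $\alpha=1$, so $|a_n|2^{-n}\to C\ne0$.
\end{proof}

Thus the condition $q\ge3$ in Theorem \ref{main} cannot be dropped for $\U$ or $\Symp$.

\section{Other sets of partitions}\label{other}

\subsection{Three infinite families}

Each classical property is the case $k=1$ of a natural family. We may allow irreducible factors of multiplicity at most $k$ in the characteristic polynomial, or in the minimal polynomial, or we may allow at most $k$ invariant factors. The corresponding sets $\Lambda$ are defined by $|\lambda|\le k$, by $\lambda_1\le k$, and by $\lambda_1'\le k$. Only the second family requires real work.

\begin{lemma}\label{selberg}
Let $\Lambda$ consist of the non-empty partitions with $\lambda_1\le k$, where $k\ge1$. Then $H$ has a zero in $\D$.
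\end{lemma}

\begin{proof}
Put $K=k+1$. The identity behind Andrews' generalization of the Rogers--Ramanujan identities \cite{A} is
\begin{multline*}
(ux;x)_\infty\Bigl(1+\sum_{\lambda\in\Lambda}u^{|\lambda|}w_\lambda(x)\Bigr)\\
=1+\sum_{n\ge1}(-1)^nu^{Kn}x^{Kn^2+\binom n2}(1-ux^{2n})\frac{(ux;x)_{n-1}}{(x)_n}.
\end{multline*}
Taking $u=-1$, we see that it suffices to find a zero of
\[
\Theta=1+\sum_{n\ge1}(-1)^{kn}T_n,
\]
where
\[
T_n=(1+x^{2n})S_n,\qquad S_n=x^{Kn^2+\binom n2}\frac{(-x;x)_{n-1}}{(x)_n}.
\]
Here $T_1=x^K(1+x^2)/(1-x)$ and $S_2=x^{4K+1}/(1-x)^2$. With $r=|x|$ and $p=r^K$ we have
\begin{equation}\label{ratio}
\Bigl|\frac{S_{n+1}}{S_n}\Bigr|\le\frac{p^5r^2(1+r^2)}{1-r^3}\le\frac{2p^5}{3(1-r)}\qquad(n\ge2).
\end{equation}

\smallskip
\emph{Case 1: $k$ is odd.} Since $T_1(\frac12)<1$, there is $x\in(\frac12,1)$ with $T_1=\frac54$. At this point the right side of (\ref{ratio}) is at most $\frac23T_1<1$, so $T_2>T_3>\cdots$. Also
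\[
T_2=T_1^4\,x(1-x)^2\,\frac{1+x^4}{(1+x^2)^4}\le\Bigl(\frac54\Bigr)^4\cdot\frac18\cdot\Bigl(\frac45\Bigr)^3<\frac14 .
\]
Hence $\Theta(x)\le1-T_1+T_2<0$, while $\Theta(0)=1$.

\smallskip
For even $k$ we write $\Theta=1+T_1+\eta$, where $\eta=\sum_{n\ge2}T_n$.

\smallskip
\emph{Case 2: $k=2$.} Let $v(x)=(1-x)(1+T_1)=1-x+x^3+x^5$, and let $x_0=0.62+0.44\,\ii$. Direct evaluation gives $|v(x_0)|<0.006$ and $|v'(x_0)|>3.18$. On the disc $|x-x_0|\le0.03$ we have
\[
r<0.791,\qquad|1-x|>0.55,\qquad|1+x^4|<0.83,\qquad|v''|<15 .
\]
It follows that $|(1-x)S_2|<0.087$, that the first bound in (\ref{ratio}) is less than $0.06$, and that $|1+x^{2n}|<1.25$ for $n\ge3$. Hence
\[
|(1-x)\eta|<0.087\,(0.83+1.25\cdot0.06/0.94)<0.08 .
\]
On the boundary of the disc, therefore,
\begin{align*}
|(1-x)\Theta-v'(x_0)(x-x_0)|&<0.006+\tfrac{15}2(0.03)^2+0.08\\
&<0.095<|v'(x_0)(x-x_0)|,
\end{align*}
and Rouch\'e's theorem provides a zero.

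\smallskip
\emph{Case 3: $k\ge4$ is even.} Let $\theta=\arg x$ and $\theta_0=\min(\pi/6,\pi/K)$, and put
\[
\Omega=\{x\in\D:\ 0\le\theta\le\theta_0,\ \tfrac34\le|T_1(x)|\le\tfrac54\}.
\]
For fixed $\theta\in[0,\theta_0]$ we have
\[
r\frac{d}{dr}\log|T_1|=K+\operatorname{Re}\frac{2x^2}{1+x^2}+\operatorname{Re}\frac x{1-x}>K-\frac12 .
\]
So along this ray $|T_1|$ increases strictly from $0$ to $\cos\theta/\sin(\theta/2)\in(3,\infty]$. Thus $\Omega$ is compact, and $(|T_1|,\theta)$ maps it homeomorphically onto a rectangle.

We next bound $\eta$ on $\Omega$. There $|1+x^2|^2\ge1+r^2+r^4$ and $|1-x|^2\le1-\sqrt3\,r+r^2$. If $p>0.44$, then $r>0.84$ because $K\ge5$, and so
\[
p=\frac{|T_1|\,|1-x|}{|1+x^2|}<\frac54\sqrt{\frac{0.27}{2.2}}<0.44 .
\]
Hence $p\le0.44$ on $\Omega$. From $|1-x|^2\le(1-r)^2+r\pi^2/K^2$ and $1-r\ge\sqrt r\log(1/r)$ we get
\begin{equation}\label{stolz}
|1-x|\le(1-r)\bigl(1+\pi^2/\log^2p\bigr)^{1/2}<4(1-r).
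\end{equation}
The right side of (\ref{ratio}) is therefore at most $\frac83p^4|T_1|<\frac18$. Since $|S_2|=rp^2|T_1|^2/|1+x^2|^2$ and $r(1+r^4)\le\frac23(1+r^2+r^4)$, we obtain
\[
|\eta|\le\tfrac87(1+r^4)|S_2|\le\tfrac87\cdot\tfrac23\cdot\tfrac{25}{16}\,p^2<1.2\,p^2<\tfrac14 .
\]

Using principal logarithms, define on $\Omega$
\[
\Phi=K\log x+\log(1+x^2)-\log(1-x)-\log(1+\eta)-\pi\ii .
\]
Then $\operatorname{Re}\Phi=\log|T_1/(1+\eta)|$ is negative where $|T_1|=\frac34$ and positive where $|T_1|=\frac54$. On the side $\theta=0$ we have $\operatorname{Im}\Phi=-\pi$. On the side $\theta=\theta_0$,
\[
\operatorname{Im}\Phi=(K\theta_0-\pi)+\arg(1+x^2)+|\arg(1-x)|-\arg(1+\eta),
\]
where $\arg(1+x^2)>0$ and $|\arg(1+\eta)|\le\arcsin|\eta|$. We claim that this is positive.

If $K\ge7$ then $K\theta_0=\pi$. By (\ref{stolz}) we have $|1-x|<4\log(1/p)/K$. As $r\sin\theta_0\ge2p/K$ and $p\log(1/p)<0.4$,
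\[
\sin|\arg(1-x)|=\frac{r\sin\theta_0}{|1-x|}>\frac p{2\log(1/p)}>1.25\,p^2>|\eta| .
\]
If $K=5$ then $K\theta_0-\pi=-\pi/6$. Here $\frac34\le|T_1|\le4r^5$, so $r>\frac23$. This gives $|\arg(1-x)|>\pi/6$ and
\[
\sin\arg(1+x^2)\ge\frac{\sqrt3}2\cdot\frac{r^2}{1+r^2}>\frac14>|\eta| .
\]
The claim follows in both cases.

The Poincar\'e--Miranda theorem says that a continuous map from a rectangle to $\mathbb{R}^2$ has a zero if each coordinate takes opposite signs on the corresponding pair of opposite sides. So $\Phi$ vanishes somewhere in $\Omega$. At that point $T_1=-(1+\eta)$, that is, $\Theta=0$.
\end{proof}

\begin{theorem}\label{families}
Let $k\ge1$, and let $\Lambda$ be defined by one of the conditions $|\lambda|\le k$, $\lambda_1\le k$, $\lambda_1'\le k$. Then $L_{\U}$ and $L_{\Symp}$ are differentially transcendental. The series $L_{\GL}$ behaves as follows.
\begin{enumerate}
\item For $|\lambda|\le k$ it equals $1-x^k$.
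\item For $\lambda_1\le k$ it is holomorphic on $\D$ with the unit circle as natural boundary.
\item For $\lambda_1'\le k$ it is rational if $k=1$, and differentially transcendental if $k\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Theorem \ref{main} to each family in turn.

(1) By (\ref{euler}), $A=\sum_{n\le k}x^n/(x)_n=1/(x)_k$, and (\ref{Lproduct}) telescopes to $L_{\GL}=1-x^k$. The rational function $H=\sum_{n\le k}(-x)^n/(x)_n$ satisfies
\[
H(x^{-1})=\sum_{n=0}^k\frac{x^{\binom n2}}{(x)_n}=2+O(x).
\]
This is not of the form $\pm x^mH(x)$, so $H$ has a zero in $\D$ by Lemma \ref{kronecker}.

(2) Lemma \ref{selberg} deals with $\U$ and $\Symp$. As observed in \cite{F}, the Andrews--Gordon identity \cite{A} gives $A=\prod(1-x^i)^{-1}$, the product being over $i\not\equiv0,\pm(k+1)\pmod{2k+3}$. So $\rho_A=1$, and the sequence $(z_i)_{i\ge2}$ is periodic and not constant. By (\ref{Lproduct}), the exponent of $1-x^i$ in $L_{\GL}$ is $z_{i+1}-z_i$ for $i\ge2$, and this is non-zero infinitely often. The exponents are determined by the series, so $L_{\GL}$ is not a finite product.

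(3) The case $k=1$ is the cyclic case. The sum of $w_\lambda$ over partitions with exactly $j$ parts is $x^{j^2}/(x)_j^2$ \cite[Section 6]{CL}. So for $k\ge2$ the rational function $A$ satisfies
\begin{align*}
A(x)&=\sum_{j=0}^k\frac{x^{j^2}}{(x)_j^2}=1+x+2x^2+\cdots,\\
A(x^{-1})&=\sum_{j=0}^k\frac{x^{j}}{(x)_j^2}=1+x+3x^2+\cdots .
\end{align*}
By Lemma \ref{kronecker} it has a zero in $\D$, and this zero is relevant for all three groups.
\end{proof}

In particular all three alternatives of Theorem \ref{main} occur, already for $\GL$.

\subsection{Typical and exceptional sets}

For the unitary and symplectic groups, transcendence holds for almost every $\Lambda$.

\begin{theorem}
Form $\Lambda$ from $(1)$ by adding each partition of size at least $2$ independently with probability $\frac12$. Then almost surely $L_{\U}$ and $L_{\Symp}$ are differentially transcendental.
\end{theorem}

\begin{proof}
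By (\ref{euler}),
\[
2H(x)=\frac1{(-x;x)_\infty}+\frac{1-2x}{1-x}+Z(x),\qquad Z=\sum_{|\lambda|\ge2}\varepsilon_\lambda w_\lambda,
\]
where the $\varepsilon_\lambda$ are independent uniform signs. For $\frac23\le x<1$ the first two terms have negative sum. As $H(0)=1$, it is enough to show that almost surely $Z(x)<0$ for some such $x$.

Let $\sigma(x)^2=\sum_{|\lambda|\ge2}w_\lambda(x)^2$. The variable $Z(x)$ is symmetric, with variance $\sigma^2$ and fourth moment at most $3\sigma^4$. By the Paley--Zygmund inequality, $Z(x)\le-\frac12\sigma(x)$ with probability at least $\frac3{32}$. Put $x_n=1-1/n$. Then the event
\[
\liminf_{n\to\infty} Z(x_n)/\sigma(x_n)\le-\tfrac12
\]
also has probability at least $\frac3{32}$. The pole of $w_\lambda$ at $1$ has order $\lambda_1'$, and these orders are unbounded, so $w_\lambda(x_n)/\sigma(x_n)\to0$ for each $\lambda$. The event is therefore unaffected by changing finitely many signs. By Kolmogorov's zero--one law it has probability $1$.
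\end{proof}

\noindent{\bf Remark:} There are non-trivial exceptions. Let $\Lambda=\{(1),(2)\}$, which describes the cyclic elements with cubefree characteristic polynomial. Then $A=(1+x^2)/(1-x)$ and $B=1+x$, so $R=1$. The only non-zero exponents in (\ref{Lproduct}) are $z_2=-1$, $z_4=1$ and $y_2=1$, and we obtain
\[
\Lambda_{\U(\infty,q)}=\frac{(1-q^{-2})(1-q^{-3})}{1+q^{-4}} .
\]
We do not have a list of all the sets $\Lambda$ for which $R=1$.

\end{document}
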